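\documentclass[twoside,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\numberwithin{equation}{section}

\def\bar{\overline}
\def\sub{\subseteq}
\def\isoto{\overset{\sim}{\longrightarrow}}
\def\Ad{\operatorname{Ad}}
\def\col{\operatorname{col}}
\def\row{\operatorname{row}}
\def\gr{\operatorname{gr}}
\def\pr{\operatorname{pr}}
\def\tr{\operatorname{tr}}
\def\Yns{Y_n(\sigma)}
\def\Ynls{Y_{n,l}(\sigma)}
\def\Ynlps{Y_{n,l}^{[p]}(\sigma)}
\def\F{{\mathbb F}}
\def\kk{{\Bbbk}}
\def\GL{\mathrm{GL}}
\def\a{\mathfrak a}
\def\g{\mathfrak g}
\def\gl{\mathfrak{gl}}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\cF{\mathcal F}
\def\te{\tilde e}
\def\bJ{\text{\boldmath$J$}}

\title{\boldmath Cyclic vectors and restricted finite $W$-algebras}
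\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kk$ be an algebraically closed field of characteristic $p>0$ and let $e \in \g = \gl_N(\kk)$ be nilpotent. Goodwin and Topley proved that the restricted finite $W$-algebra $U^{[p]}(\g,e)$ is isomorphic to a restricted truncated shifted Yangian. We give a short proof of their theorem, for every prime and every pyramid. The key step uses a cyclic vector to show that a central element of $U(\g,e)$ lies in the $p$-centre whenever it can be written without a certain row of matrix units. Our argument also recovers the theorem of Nguyen and Senesi that the $p$-centres of the truncated shifted Yangian and the finite $W$-algebra coincide.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be the Lie algebra of a reductive group over an algebraically closed field $\kk$ of characteristic $p>0$. Each simple $\g$-module is a module for a reduced enveloping algebra $U_\chi(\g)$, and under the standard hypotheses the study of these algebras reduces to the case where $\chi$ corresponds to a nilpotent element $e \in \g$. Premet showed in \cite{Pr} that $U_\chi(\g)$ is then Morita equivalent to an algebra $U^{[p]}(\g,e)$, the {\em restricted finite $W$-algebra}. For $\g = \gl_N(\kk)$ a presentation of $U^{[p]}(\g,e)$ is known, and the purpose of this paper is to give a short derivation of it.

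The presentation goes back to Brundan--Kleshchev \cite{BK}, who identified the finite $W$-algebras of $\gl_N(\mathbb C)$ with truncated shifted Yangians. Over $\kk$, the finite $W$-algebra $U(\g,e)$ and its $p$-centre $Z_p(\g,e)$ were studied by Goodwin--Topley in \cite{GTmod}, and the shifted Yangian $\Yns$ and its $p$-centre by Brundan--Topley in \cite{BT}. It was then shown in \cite{GTmin} that the formulas of \cite{BK} still define an isomorphism
$$
\phi : \Ynls \isoto U(\g,e),
$$
where $\Ynls$ is the truncation of $\Yns$ at level $l$. Each side has a restricted quotient, in which the generators of its own $p$-centre are set to zero. The result that we reprove is \cite[Theorem~1.1]{GTres}.

\begin{Theorem}[Goodwin--Topley] \label{T:main}
For every prime $p$ and every pyramid, $\phi$ induces an isomorphism
$$
\phi^{[p]} : \Ynlps \isoto U^{[p]}(\g,e).
$$
\end{Theorem}

The proof in \cite{GTres} determines the full centres of both algebras, using the invariant theory of the centralizer $\g^e$ and reduction modulo $p$, and then compares central elements on highest weight modules. It leaves open whether $\phi$ matches up the two $p$-centres. This was recently settled by Nguyen--Senesi in \cite[Theorem~11.8]{NS}.

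\begin{Theorem}[Nguyen--Senesi] \label{T:centres}
We have $\phi(Z_p(\Ynls)) = Z_p(\g,e)$.
\end{Theorem}

Their result gives a second route to Theorem~\ref{T:main}. Its proof establishes norm identities for the Yangian generating series, follows these series through the baby comultiplications of \cite{BK}, and returns from the Levi subalgebra by showing that the classical Miura map is generically \'etale.

We obtain both theorems without computing the image of any $p$-central element. No description of the full centre is needed, and neither are highest weight modules, integral forms, comultiplications or the Miura map. Apart from standard facts about $\gl_N(\kk)$ and its enveloping algebra, we quote only the results which underlie the statement of Theorem~\ref{T:main}: the centrality of the generators of the $p$-centre of $\Yns$, and the isomorphism $\phi$ together with the PBW theorem for $U(\g,e)$. These are Theorems~\ref{T:BT} and \ref{T:iso} below. No result of \cite{GTres} or \cite{NS} is used.

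The idea is easiest to see for $e=0$. Let $z$ be central in $U(\g)$, and view its leading term as a function $f$ on $\g$. The differential of $f$ at a point $x$ is a matrix commuting with $x$. If $z$ involves no matrix unit from row $b$, then row $b$ of this matrix is zero. For generic $x$ the $b$th standard row vector is cyclic, so the whole matrix is zero. Hence $f$ is a $p$th power, and induction on the degree puts $z$ in the $p$-centre. The same argument works for any $e$. To apply it we add a row to the bottom of the pyramid: the $p$-central Yangian generators remain central, and they visibly omit a row of matrix units.

The device of adding a row is taken from \cite[Lemma~2.5 and the proof of Theorem~4.2]{GTres}, where it serves to find generators for $Z_p(\Ynls)$. The cyclic vector argument is the classical one behind the fact that the mirabolic subalgebra of $\gl_N$ is a Frobenius Lie algebra, and the linear algebra that carries it over to $U(\g,e)$ is standard in Hamiltonian reduction; compare \cite{GG}. A separability argument, applied to the Miura map, is also what detects $Z_p(\g,e)$ in \cite[Theorem~11.6]{NS}. Our contribution is the criterion in Proposition~\ref{P:criterion} and its use to bypass the computations.

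The paper is organised as follows. Section~\ref{S:prelims} fixes notation, and Section~\ref{S:YW} recalls the two algebras and states the results that we quote. In Section~\ref{S:central} we prove the criterion and apply it to the enlarged pyramid. Both theorems then follow from a filtration argument, given in Section~\ref{S:proof}.

\section{Preliminaries} \label{S:prelims}

We fix an algebraically closed field $\kk$ of arbitrary characteristic $p>0$. Let $\g = \gl_N(\kk)$, with matrix units $e_{h,k}$ and trace form $(x,y) = \tr(xy)$.

\subsection{Pyramids and nilpotent elements}
Let $\pi$ be a {\em pyramid} with $N$ boxes. Thus $\pi$ consists of $n$ unbroken rows of lengths $p_1 \le \dots \le p_n = l$, listed from the top, and every box outside the bottom row rests on another box. The columns are numbered $1,\dots,l$ from the left and have heights $q_1,\dots,q_l$. We number the boxes $1,\dots,N$ row by row, starting at the top left, and box $h$ lies in row $\row(h)$ and column $\col(h)$. For $i \le j$, let $s_{j,i}$ and $s_{i,j}$ be the numbers of boxes by which row $j$ extends beyond row $i$ on the left and on the right respectively. This defines the {\em shift matrix} $\sigma = (s_{i,j})$.

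Let $e$ be the sum of the $e_{h,k}$ such that box $k$ is the right hand neighbour of box $h$, and let $\chi = (e,\cdot)$. We grade $\g$ by placing $e_{h,k}$ in $\g(\col(k)-\col(h))$, so that $e \in \g(1)$, and we set
$$
\p = \bigoplus_{r \ge 0} \g(r), \qquad \m = \bigoplus_{r<0} \g(r), \qquad M = 1+\m \sub \GL_N(\kk).
$$
The orthogonal complement of $\m$ for the trace form is $\m^\perp = \bigoplus_{r \le 0} \g(r)$.

Let $\bJ = \{(i,j,r) \mid 1 \le i,j \le n,\ s_{i,j} < r \le s_{i,j} + p_{\min(i,j)}\}$. For $\alpha = (i,j,r) \in \bJ$, let $c_\alpha$ be the sum of the $e_{h,k}$ with $\row(h)=i$, $\row(k)=j$ and $\col(k)-\col(h)+1=r$. These elements form a basis of the centralizer $\g^e$, see \cite[Lemma~2.1]{GTmin}.

\subsection{The Kazhdan filtration and the $p$-centre}
The only filtration we use is the {\em Kazhdan filtration} $(\cF_r)_{r \ge 0}$ of $U(\p)$, in which $e_{h,k}$ has degree $\col(k)-\col(h)+1 \ge 1$. Its associated graded algebra is $S(\p)$. For $u \in \cF_r$ we write $\gr_r u \in S(\p)$ for the class of $u$; when $r$ is minimal we call this the {\em symbol} of $u$. If $u \in \cF_r$ and $u' \in \cF_s$, then $[u,u'] \in \cF_{r+s-1}$ and
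\begin{equation} \label{e:bracket}
\gr_{r+s-1}[u,u'] = \{\gr_r u, \gr_s u'\},
\end{equation}
where $\{\cdot\,,\cdot\}$ is the Poisson bracket on $S(\p)$ extending the Lie bracket of $\p$.

Let $\xi$ be the ring homomorphism from $S(\g)$ to the centre of $U(\g)$ with $\xi(\lambda) = \lambda^p$ for $\lambda \in \kk$ and $\xi(e_{h,k}) = e_{h,k}^p - \delta_{h,k}e_{h,k}$. It is injective and $\GL_N(\kk)$-equivariant. The {\em $p$-centre} of $U(\p)$ is $Z_p(\p) = \xi(S(\p))$, and $Z_p(\p)_+$ denotes its maximal ideal generated by the $\xi(e_{h,k})$ with $e_{h,k} \in \p$. The following facts are immediate from the PBW theorem. If $f \in S(\p)$ is homogeneous for the Kazhdan grading, then $\xi(f)$ has symbol $f^p$; in particular the symbol of any element of $Z_p(\p)$ is a $p$th power. Moreover,
\begin{equation} \label{e:grideal}
\gr \big(U(\p)Z_p(\p)_+\big) \text{ is the ideal of $S(\p)$ generated by } \{y^p \mid y \in \p\}.
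\end{equation}

\subsection{Functions and differentials}
Let $X = e + \m^\perp$, an affine space which is stable under conjugation by $M$. The trace form identifies $S(\g)$ with $\kk[\g]$, and the ideal of $X$ is generated by the elements $m - \chi(m)$ for $m \in \m$. So restriction identifies $S(\p)$ with $\kk[X]$, and this gives an action of $M$ on $S(\p)$, usually called the twisted action. For $f \in S(\p)$ and $x \in X$ we put
$$
d_x f = \sum_{e_{h,k} \in \p} \frac{\partial f}{\partial e_{h,k}}(x)\, e_{h,k} \in \p.
$$
The derivative of $f$ at $x$ in a direction $y \in \m^\perp$ is $(d_xf,y)$. Since $(\p,e)=0$, the element $d_e f$ is the linear term of $f$. Finally, writing $\omega_x(y,y') = (x,[y,y'])$ for $y,y' \in \g$, we have
\begin{equation} \label{e:poisson}
\{f,f'\}(x) = \omega_x(d_xf,d_xf').
\end{equation}
The form $\omega_x$ is alternating, and its radical is the centralizer $\g^x$.

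\section{Yangians and $W$-algebras} \label{S:YW}

\subsection{Shifted Yangians and their restricted quotients}
The {\em shifted Yangian} $\Yns$ has generators
\begin{equation} \label{e:gens}
D_i^{(r)} \ \ (i \le n,\ r>0), \qquad E_i^{(r)} \ \ (i<n,\ r>s_{i,i+1}), \qquad F_i^{(r)} \ \ (i<n,\ r>s_{i+1,i}),
\end{equation}
and the relations of \cite[Theorem~4.15]{BT}, whose form plays no part in what follows. The {\em truncated shifted Yangian} $\Ynls$ is its quotient by the relations $D_1^{(r)}=0$ for $r>p_1$. We keep the same names for elements of $\Yns$ and their images in $\Ynls$.

It is convenient to have a single notation $\Theta_{i,j}^{(r)}$, where $r > s_{i,j}$, for the PBW generators. We set $\Theta_{i,i}^{(r)} = D_i^{(r)}$, $\Theta_{i,i+1}^{(r)} = E_i^{(r)}$ and $\Theta_{i+1,i}^{(r)} = F_i^{(r)}$, and for $j>i+1$ we set
\begin{equation} \label{e:Theta}
\Theta_{i,j}^{(r)} = [\Theta_{i,j-1}^{(r-s_{j-1,j})}, E_{j-1}^{(s_{j-1,j}+1)}], \qquad
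\Theta_{j,i}^{(r)} = [F_{j-1}^{(s_{j,j-1}+1)}, \Theta_{j-1,i}^{(r-s_{j,j-1})}].
\end{equation}
For $i<j$, the elements $\Theta_{i,j}^{(r)}$ and $\Theta_{j,i}^{(r)}$ are the $E_{i,j}^{(r)}$ and $F_{i,j}^{(r)}$ of \cite{GTres}. Next let $D_i(u) = 1 + \sum_{r>0} D_i^{(r)}u^{-r}$, and let $B_i^{(s)}$ be the coefficient of $u^{-s}$ in $D_i(u)D_i(u-1)\cdots D_i(u-p+1)$. For $r>s_{i,j}$ we define
\begin{equation} \label{e:P}
P_{i,j}^{(r)} = \begin{cases} B_i^{(rp)} & \text{if } i=j, \\ (\Theta_{i,j}^{(r)})^p & \text{if } i \ne j. \end{cases}
\end{equation}
Our first quoted result is part of \cite[Theorem~5.11]{BT}.

\begin{Theorem} \label{T:BT}
The elements $P_{i,j}^{(r)}$ are central in $\Yns$.
\end{Theorem}

The {\em $p$-centre} $Z_p(\Ynls)$ is the subalgebra of $\Ynls$ generated by all of the $P_{i,j}^{(r)}$. For $\alpha = (i,j,r) \in \bJ$ we abbreviate $\Theta_\alpha = \Theta_{i,j}^{(r)}$ and $P_\alpha = P_{i,j}^{(r)}$. As in \cite[\S4.3]{GTres}, the {\em restricted truncated shifted Yangian} $\Ynlps$ is the quotient of $\Ynls$ by the ideal generated by $\{P_\alpha \mid \alpha \in \bJ\}$. We shall see that this ideal contains the remaining $P_{i,j}^{(r)}$ as well.

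\subsection{Finite $W$-algebras and their restricted quotients}
Let $\m_\chi = \{m - \chi(m) \mid m \in \m\}$ and let $\pr : U(\g) \to U(\p)$ be the projection with kernel $U(\g)\m_\chi$. The {\em finite $W$-algebra} is the subalgebra
$$
U(\g,e) = \{u \in U(\p) \mid \pr(\Ad(g)u) = u \text{ for all } g \in M\}
$$
of $U(\p)$. Its {\em $p$-centre} is $Z_p(\g,e) = U(\g,e) \cap Z_p(\p)$, and we write $Z_p(\g,e)_+ = U(\g,e) \cap Z_p(\p)_+$. The {\em restricted finite $W$-algebra} is
$$
U^{[p]}(\g,e) = U(\g,e)\big/\big(U(\g,e) \cap U(\p)Z_p(\p)_+\big).
$$
It can also be defined as the quotient of $U(\g,e)$ by the ideal generated by $Z_p(\g,e)_+$, and our proof shows that the two definitions agree.

We record the following standard observation.

\begin{Lemma} \label{L:xi}
Let $f \in S(\p)$ and suppose that $f^p$ is $M$-invariant. Then $f$ is $M$-invariant and $\xi(f) \in Z_p(\g,e)$.
\end{Lemma}

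\begin{proof}
The first claim holds because the $p$th power map on $S(\p)$ is injective. So for $g \in M$ the element $\Ad(g)f - f$ lies in the ideal of $S(\g)$ generated by the $m-\chi(m)$, with $m \in \m$ a matrix unit. For such $m$ we have $\xi(m-\chi(m)) = (m-\chi(m))^p \in U(\g)\m_\chi$. Applying $\xi$ therefore gives $\Ad(g)\xi(f) - \xi(f) \in U(\g)\m_\chi$, as required.
\end{proof}

\subsection{The isomorphism $\phi$}
Let $\eta$ be the character of $\p$ given by
\begin{equation} \label{e:eta}
\eta(e_{h,k}) = \delta_{h,k}(n - q_{\col(h)} - q_{\col(h)+1} - \dots - q_l),
\end{equation}
and put $\te_{h,k} = e_{h,k} + \eta(e_{h,k})$. For $1 \le i,j \le n$, $0 \le a < n$ and $r>0$, Brundan--Kleshchev's element $T_{i,j;a}^{(r)} \in \cF_r$ is
\begin{equation} \label{e:T}
T_{i,j;a}^{(r)} = \sum_{s=1}^r (-1)^{r-s} \sum_{\substack{h_1,\dots,h_s \\ k_1,\dots,k_s}} (-1)^{|\{t<s \,\mid\, \row(k_t) \le a\}|}\, \te_{h_1,k_1} \cdots \te_{h_s,k_s},
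\end{equation}
where the boxes $h_t$, $k_t$ are subject to the following conditions:
\begin{enumerate}
\item[(T1)] $\col(h_t) \le \col(k_t)$ for all $t$, and $\sum_{t=1}^s (\col(k_t)-\col(h_t)+1) = r$;
\item[(T2)] $\row(h_1)=i$, $\row(k_s)=j$, and $\row(k_t)=\row(h_{t+1})$ for $t<s$;
\item[(T3)] for $t<s$, we have $\col(k_t) < \col(h_{t+1})$ if $\row(k_t)>a$, and $\col(k_t) \ge \col(h_{t+1})$ if $\row(k_t) \le a$.
\end{enumerate}

Our second quoted result combines \cite[Lemma~4.2 and Theorem~4.3]{GTmin} with the PBW theorem \cite[Theorem~5.2 and Lemma~7.1]{GTmod}.

\begin{Theorem} \label{T:iso}
$ $
\begin{enumerate}
\item[(a)] There is an isomorphism $\phi : \Ynls \isoto U(\g,e)$ with
$$
\phi(D_i^{(r)}) = T_{i,i;i-1}^{(r)}, \qquad \phi(E_i^{(r)}) = T_{i,i+1;i}^{(r)}, \qquad \phi(F_i^{(r)}) = T_{i+1,i;i}^{(r)}.
$$
\item[(b)] For $\alpha = (i,j,r) \in \bJ$, the element $w_\alpha := \phi(\Theta_\alpha)$ lies in $\cF_r$, and $f_\alpha := \gr_r w_\alpha$ has linear term $(-1)^{r-1}c_\alpha$.
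\item[(c)] We have $\gr U(\g,e) = S(\p)^M$, and this is a polynomial algebra on $\{f_\alpha \mid \alpha \in \bJ\}$.
\end{enumerate}
\end{Theorem}

Part (b) can also be read off from the terms with $s=1$ in \eqref{e:T}, together with \eqref{e:bracket} and \eqref{e:Theta}.

\section{Recognising $p$-central elements} \label{S:central}

\subsection{Two open conditions}
Let $b$ be the leftmost box in the bottom row of $\pi$, and let $v \in \kk^N$ be the $b$th standard row vector. Thus $vy$ is row $b$ of the matrix $y \in \g$. For $x \in X$ we define
$$
K_x = \{y \in \p \mid \omega_x(y,\m) = 0\}.
$$

\begin{Lemma} \label{L:generic}
$ $
\begin{enumerate}
\item[(a)] If $f \in S(\p)^M$, then $d_xf \in K_x$ for all $x \in X$.
\item[(b)] For all $x$ in a dense open subset of $X$, the elements $d_xf_\alpha$ with $\alpha \in \bJ$ span $K_x$.
\item[(c)] For all $x$ in a dense open subset of $X$, the vectors $v,vx,\dots,vx^{N-1}$ span $\kk^N$.
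\end{enumerate}
\end{Lemma}

\begin{proof}
For $m \in \m$, differentiating the invariance of $f$ gives $0 = (d_xf,[m,x]) = \omega_x(d_xf,m)$. This is (a).

If $y \in K_e$, then $[e,y]$ lies in both $\m^\perp$ and $\bigoplus_{r \ge 1}\g(r)$, so it is zero. Hence $\dim K_e \le \dim \g^e = |\bJ|$. Also the elements $d_ef_\alpha = \pm c_\alpha$ are linearly independent. Therefore, for $x$ in an open neighbourhood of $e$, we have $\dim K_x \le |\bJ|$ and the $d_xf_\alpha$ are linearly independent. They lie in $K_x$ by (a), and (b) follows.

The condition in (c) is open, so it is enough to find one point satisfying it. List the boxes as $b = b_1,b_2,\dots,b_N$ by reading each row from left to right, starting with the bottom row and moving upwards. Let $x = \sum_{t<N} e_{b_t,b_{t+1}}$. The steps within rows contribute $e$. A step from the end of one row to the start of the row above does not move to the right, so it contributes an element of $\m^\perp$. Thus $x \in X$, and $vx^{t-1}$ is the $b_t$th standard row vector for each $t$.
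\end{proof}

\subsection{The criterion}
Let $\a = \{y \in \p \mid vy=0\}$. This is the subalgebra of $\p$ spanned by the $e_{h,k} \in \p$ with $h \ne b$.

\begin{Proposition} \label{P:criterion}
If $z$ is central in $U(\g,e)$ and $z \in U(\a)$, then $z \in Z_p(\p)$.
\end{Proposition}

\begin{proof}
We use induction on the Kazhdan degree of $z$, the case $z=0$ being trivial. The symbol $f$ of $z$ lies in $S(\a) \cap S(\p)^M$, and $\{f,f_\alpha\}=0$ for all $\alpha \in \bJ$ by \eqref{e:bracket}. Take $x \in X$ in both of the open sets of Lemma~\ref{L:generic}. We claim that $d_xf=0$.

For a subspace $V \sub \g$, write $V'$ for its orthogonal complement with respect to $\omega_x$, so that $V'' = V + \g^x$. We have $\m \sub \m'$, because $[\m,\m] \sub \bigoplus_{r \le -2}\g(r)$ is orthogonal to $x$ for the trace form. Hence $\m' = \m \oplus K_x$. Now $\omega_x(d_xf,\m)=0$ by Lemma~\ref{L:generic}(a), and $\omega_x(d_xf,K_x)=0$ by \eqref{e:poisson} and Lemma~\ref{L:generic}(b). It follows that $d_xf \in \m'' = \m + \g^x$. So there is $m \in \m$ such that
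$$
y = d_xf + m
$$
commutes with $x$. We have $v\,d_xf=0$ because $f \in S(\a)$, and $vm=0$ because box $b$ is in the first column. Thus $vy=0$, and so $vx^ty = vyx^t = 0$ for all $t \ge 0$. By Lemma~\ref{L:generic}(c) this forces $y=0$. Then $d_xf \in \p \cap \m = 0$, as claimed.

The partial derivatives of $f$ therefore vanish on a dense subset of $X$, and so they are zero. Since $\kk$ is perfect, $f = f_0^p$ for some homogeneous $f_0 \in S(\a)$. The element $\xi(f_0)$ lies in $U(\a)$, has symbol $f$, and belongs to $Z_p(\g,e)$ by Lemma~\ref{L:xi}. Hence $z - \xi(f_0)$ satisfies the hypotheses of the proposition and has smaller degree, which completes the induction.
\end{proof}

\subsection{Enlarging the pyramid}
Let $\bar\pi$ be obtained by placing a new row of $l$ boxes underneath $\pi$. We use bars for the objects attached to $\bar\pi$. The old boxes keep their numbers, so $\p \sub \bar\p$, and $\bar b = N+1$. The top left $n \times n$ block of $\bar\sigma$ is $\sigma$.

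Let $R$ be the free algebra on the symbols \eqref{e:gens}. These symbols name generators of both $\Ynls$ and $Y_{n+1,l}(\bar\sigma)$, so $\phi$ and $\bar\phi$ give homomorphisms
$$
\psi : R \to U(\g,e) \sub U(\p), \qquad \bar\psi : R \to U(\bar\g,\bar e) \sub U(\bar\p).
$$
To compare them, let $\q$ be the subalgebra of $\bar\p$ spanned by the $e_{h,k} \in \bar\p$ with $h>N$, and let $L = U(\bar\p)\q$. Since $[\q,\p] \sub \q$, the left ideal $L$ satisfies
\begin{equation} \label{e:L}
L\,U(\p) \sub L.
\end{equation}
Let $\theta$ be the automorphism of $U(\p)$ given by $\theta(y) = y + \bar\eta(y) - \eta(y)$ for $y \in \p$. It fixes $Z_p(\p)$ pointwise, because $\eta$ and $\bar\eta$ take values in $\F_p$ on matrix units.

\begin{Lemma} \label{L:row}
Let $y \in R$. Then:
\begin{enumerate}
\item[(a)] $\bar\psi(y) \in U(\bar\a)$;
\item[(b)] $\bar\psi(y) \in \theta(\psi(y)) + L$; and
\item[(c)] if $\bar\psi(y) \in Z_p(\bar\p)$, then $\psi(y) \in Z_p(\p)$.
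\end{enumerate}
\end{Lemma}

\begin{proof}
In view of \eqref{e:L}, it suffices to prove (a) and (b) when $y$ is a generator of $R$. Then $\psi(y) = T_{i,j;a}^{(r)}$ for some $i,j,a \le n$, and $\bar\psi(y)$ is given by formula \eqref{e:T} for $\bar\pi$ with the same indices. Consider a monomial in the latter sum.

We have $h_1 \ne \bar b$, since $\row(h_1) = i \le n$. If $h_{t+1}$ is in row $n+1$, then so is $k_t$, and (T3) gives $\col(h_{t+1}) > \col(k_t) \ge 1$. So again $h_{t+1} \ne \bar b$, and this proves (a).

The monomials involving only old boxes add up to $\theta(\psi(y))$. In any other monomial, take the last factor involving a new box, say the $t$th. By (T2), the box $k_t$ lies in row $j$ or in the same row as $h_{t+1}$, so it is old. Thus $h_t$ is new, and the factor is $e_{h_t,k_t} \in \q$. All later factors lie in $U(\p)$, so the monomial lies in $L$ by \eqref{e:L}. This proves (b).

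For (c), order the matrix units in $\bar\p$ with those in $\q$ last. Let $\rho : U(\bar\p) \to U(\p)$ be the linear projection which kills every PBW monomial involving a matrix unit outside $\p$. Then $\rho(L)=0$. Also $\rho$ sends each monomial in the $\xi(e_{h,k})$ either to itself or to zero, so $\rho(Z_p(\bar\p)) \sub Z_p(\p)$. By (b) we get $\theta(\psi(y)) = \rho(\bar\psi(y)) \in Z_p(\p)$, and hence $\psi(y) \in Z_p(\p)$.
\end{proof}

\begin{Corollary} \label{C:P}
We have $\phi(P_{i,j}^{(r)}) \in Z_p(\g,e)_+$ for all $1 \le i,j \le n$ and $r>s_{i,j}$.
\end{Corollary}

\begin{proof}
Formulas \eqref{e:Theta} and \eqref{e:P} express $P_{i,j}^{(r)}$ as an element $y \in R$ with no constant term. The same expression defines the element $P_{i,j}^{(r)}$ of $Y_{n+1}(\bar\sigma)$. So Theorems~\ref{T:BT} and \ref{T:iso}(a), applied to $\bar\pi$, show that $\bar\psi(y)$ is central in $U(\bar\g,\bar e)$. It lies in $U(\bar\a)$ by Lemma~\ref{L:row}(a), and hence in $Z_p(\bar\p)$ by Proposition~\ref{P:criterion}. Now Lemma~\ref{L:row}(c) gives $\phi(P_{i,j}^{(r)}) = \psi(y) \in Z_p(\p)$.

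Let $\varepsilon : U(\p) \to \kk$ be the homomorphism extending $-\eta$. It kills every $\te_{h,k}$, and therefore kills $\psi(y)$. It also kills every $\xi(e_{h,k})$, because $\eta(e_{h,k}) \in \F_p$. Thus $\psi(y) \in Z_p(\p) \cap \ker\varepsilon = Z_p(\p)_+$.
\end{proof}

\section{Proofs of the main theorems} \label{S:proof}

For $\alpha \in \bJ$ we write $z_\alpha = \phi(P_\alpha)$. By a {\em restricted monomial} in a family of elements indexed by $\bJ$ we mean a monomial, taken in a fixed order, whose exponents are all less than $p$. Let $V \sub U(\g,e)$ be the span of the restricted monomials in the $w_\alpha$.

\begin{Lemma} \label{L:symbols}
$ $
\begin{enumerate}
\item[(a)] The symbol of $z_\alpha$ is $f_\alpha^p$.
\item[(b)] $V \cap U(\p)Z_p(\p)_+ = 0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\alpha = (i,j,r)$. If $i \ne j$, then $z_\alpha = w_\alpha^p$ and (a) is clear. Suppose that $i=j$. For $c \in \F_p$, the coefficient of $u^{-s}$ in $\phi(D_i(u-c))$ is congruent to $\phi(D_i^{(s)}) \in \cF_s$ modulo $\cF_{s-1}$. Hence $z_\alpha \in \cF_{rp}$, and $\gr_{rp} z_\alpha$ is the coefficient of $u^{-rp}$ in
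$$
\Big(1 + \sum_{s>0} \gr_s \phi(D_i^{(s)})\, u^{-s}\Big)^p.
$$
As $S(\p)$ is commutative, this coefficient is $f_\alpha^p$.

For (b), let $f$ be the symbol of a nonzero element of $V$. By Theorem~\ref{T:iso}(c), it is a nontrivial linear combination of restricted monomials in the $f_\alpha$. Each $f_\alpha$ has no constant term and has linear term $\pm c_\alpha$. So the lowest component of $f$ for the ordinary grading of $S(\p)$ is a nontrivial linear combination of restricted monomials in the $c_\alpha$. Since the $c_\alpha$ extend to a basis of $\p$, this component is not in the ideal \eqref{e:grideal}. That ideal is homogeneous for the ordinary grading, so it does not contain $f$ either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $I$ be the ideal of $U(\g,e)$ generated by $\{z_\alpha \mid \alpha \in \bJ\}$, so that $\phi$ induces an isomorphism $\Ynlps \isoto U(\g,e)/I$. Corollary~\ref{C:P} gives
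\begin{equation} \label{e:chain}
I \sub U(\g,e)Z_p(\g,e)_+ \sub U(\g,e) \cap U(\p)Z_p(\p)_+.
\end{equation}
Consider the products of a monomial in the $z_\alpha$ with a restricted monomial in the $w_\alpha$. By Lemma~\ref{L:symbols}(a) their symbols run through all monomials in the $f_\alpha$, so by Theorem~\ref{T:iso}(c) these products form a basis of $U(\g,e)$. In particular $U(\g,e) = I + V$. Lemma~\ref{L:symbols}(b) now shows that both inclusions in \eqref{e:chain} are equalities, and therefore $U(\g,e)/I = U^{[p]}(\g,e)$.
\end{proof}

The equalities in \eqref{e:chain} show that the two definitions of $U^{[p]}(\g,e)$ agree. Together with Corollary~\ref{C:P}, they also show that every $P_{i,j}^{(r)}$ vanishes in $\Ynlps$.

\begin{proof}[Proof of Theorem~\ref{T:centres}]
We have $\phi(Z_p(\Ynls)) \sub Z_p(\g,e)$ by Corollary~\ref{C:P}. Conversely, let $z \in Z_p(\g,e)$ be nonzero. Its symbol is $M$-invariant and has the form $f^p$ with $f \in S(\p)$, so $f \in S(\p)^M$ by Lemma~\ref{L:xi}. Hence $f^p$ is a polynomial in the $f_\alpha^p$, and by Lemma~\ref{L:symbols}(a) it is the symbol of a polynomial in the $z_\alpha$. Subtracting this polynomial from $z$ and using induction on the degree, we conclude that the $z_\alpha$ generate $Z_p(\g,e)$.
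\end{proof}

\end{document}
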